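# Quantum selection for Toeplitz operators from the Cramér–Rao inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleporte's quantum selection theorem computes the lowest eigenvalue of a Toeplitz operator whose symbol has a possibly singular set of minima. It also shows that low-energy states concentrate where the zero-point energy is smallest. We give a short proof that uses no Szegő kernel asymptotics, symbolic calculus or resolvent estimates. The lower bound comes from integration by parts and Taylor's formula. The rest needs only Hörmander's $L^2$ estimate for $\bar\partial$. The proof gives an explicit remainder, and decay $e^{-c\sqrt N}$ in place of $O(N^{-\infty})$.

## 1. The theorem

Let $M$ be a compact Kähler manifold of complex dimension $n$, with a prequantum Hermitian holomorphic line bundle $L$. If $\mathbf e$ is a local holomorphic frame and $|\mathbf e|^2=e^{-\varphi}$, the Riemannian metric is $\sum\varphi_{j\bar k}v_j\bar v_k$. Thus the flat model is the Bargmann space with weight $e^{-N|z|^2}$, as in [1].

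Let $H_N=H^0(M,L^N)$, let $\Pi_N$ be the orthogonal projection onto $H_N$, and set $T_N(h)u=\Pi_N(hu)$. In [1], sections are written equivalently as equivariant functions on the circle bundle. The lowest eigenvalue of $T_N(h)$ is
$$\lambda_N=\min\Big\{\int_M h|u|^2:\ u\in H_N,\ \|u\|=1\Big\}.$$

We identify $z\in\mathbb C^n$ with $x\in\mathbb R^{2n}$, and quadratic forms with symmetric matrices. The *Melin value* of a quadratic form $Q\ge0$ is the bottom of the spectrum of its flat Toeplitz operator:
$$\mu(Q)=\inf\Big\{\int Q|F|^2e^{-|z|^2}dx:\ F\text{ entire},\ \int|F|^2e^{-|z|^2}dx=1\Big\}.$$

Suppose that $\min h=0$, and let $Z=\{h=0\}$. For $p\in Z$, let $Q_p$ be half the Hessian of $h$ in a unitary frame of $T_pM$, and put $\mu(p)=\mu(Q_p)$. This function is continuous by Lemma 3 below. Let $\mu_{\min}$ be its minimum, and let $Z_{\min}\subset Z$ be the set where the minimum is attained.

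**Theorem.** *Let $h\in C^3(M,\mathbb R)$ satisfy $\min h=0$.*

**(a)** *We have $N\lambda_N\to\mu_{\min}$. Suppose in addition that, for some $C_0,\alpha>0$,*
$$\operatorname{dist}(x,Z)\le C_0\,h(x)^\alpha\qquad(x\in M).\tag{Ł}$$
*Then*
$$|\lambda_N-N^{-1}\mu_{\min}|\le CN^{-1-\epsilon},\qquad \epsilon=\min(\alpha/2,\ 1/5).$$

**(b)** *Let $U$ be an open set at positive distance from $Z_{\min}$. There are $\gamma,c,C>0$ such that every unit eigenvector $u$ of $T_N(h)$ with eigenvalue at most $(\mu_{\min}+\gamma)/N$ satisfies*
$$\int_U|u|^2\le Ce^{-c\sqrt N}.$$

Condition (Ł) is equivalent to the Hausdorff distance hypothesis of [1]. The theorem therefore contains the whole of Theorem A of [1], the general selection theorem of that paper, and also part A of its Theorem D. The finer asymptotics that [1] obtains in two special geometries (Theorems B, C and the rest of D) are not treated here. Statement numbers refer to the arXiv version.

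### Previous work

The lower bound is a Toeplitz analogue of Melin's inequality [5]. Selection for Schrödinger operators is due to Helffer and Sjöstrand [6]. For Toeplitz operators, nondegenerate wells were treated by Deleporte [2] and Kordyukov [4].

The only proof I know for general $Z$ is Deleporte's [1]. For smooth $h$ satisfying (Ł), it gives (a) with an unspecified $\epsilon$, and localisation with error $O(N^{-\infty})$. The later papers [3, 4] prove decay $e^{-c\sqrt N}$ in the classically forbidden region. Those decay estimates do not distinguish between points of $Z$.

### What is new

The main contribution is the proof. The ingredients of [1] are replaced as follows.

| In [1] | Here |
|---|---|
| Szegő kernel asymptotics, near and off the diagonal | An exact identity for the density of $u$, and Hörmander's estimate |
| Preliminary localisation through the Toeplitz calculus | Not needed |
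| A cutting lemma adapted to each eigenfunction | An ordinary partition of unity |
| Melin's theorem on the Hölder continuity of $\mu$ | A variational formula, proved here |
| Pseudolocality of the resolvent, iterated | One weighted inequality |

The idea is to work with the density $|u|^2$. Holomorphy fixes its Fisher information along every complex direction. The Cramér–Rao argument then bounds the energy from below, with exactly the constant $\mu$. Since we cut off a density and never project the pieces, no cross terms arise.

To my knowledge, the explicit $\epsilon$ and the exponential decay near $Z\setminus Z_{\min}$ are also new. I claim no priority for dropping (Ł) from the qualitative statements.

## 2. Conventions and two standard facts

Finitely many values of $N$ can be absorbed in the constants, so we may take $N$ large. Fix a smooth function $\theta:\mathbb R^{2n}\to[0,1]$ that equals $1$ on $\{|x|\le2\}$ and is supported in $\{|x|<3\}$. In matrix formulas, a scalar stands for that multiple of the identity, and $J$ is multiplication by $i$ on $\mathbb R^{2n}$.

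**Kähler normal coordinates.** Every $p\in M$ is the centre of a holomorphic chart, with a frame $\mathbf e$, in which
$$\varphi=|z|^2+O(|z|^4),\qquad d\mathrm{vol}=\det(\varphi_{j\bar k})\,dx=(1+O(|z|^2))\,dx.$$
The size of the chart and the bounds on derivatives can be taken uniform in $p$. If $p\in Z$, the second-order Taylor polynomial of $h$ in this chart is $Q_p$.

**Hörmander's estimate** ([7]; [8, Théorème 4.1]). Let $E$ be a Hermitian holomorphic line bundle on $M$. Suppose the curvature of $E\otimes K_M^{-1}$ is at least $\kappa$ times the Kähler form, with $\kappa>0$. Then every $C^1$ section $\sigma$ of $E$ lies within $L^2$ distance $C\kappa^{-1/2}\|\bar\partial\sigma\|$ of a holomorphic section, where $C$ is universal.

Fix $\psi\in C^\infty(M,\mathbb R)$, and let $w=e^{t\psi}$ with $0\le t\le\sqrt N$. Multiplying the squared norm of $L^N$ by $w^{-2}$ changes its curvature by only $O(\sqrt N)$. Hence, for large $N$ and uniformly in $t$,
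$$\inf_{g\in H_N}\|w^{-1}(\sigma-g)\|\le CN^{-1/2}\|w^{-1}\bar\partial\sigma\|.\tag{1}$$

## 3. Three lemmas in $\mathbb C^n$

For a unit vector $v\in\mathbb R^{2n}$, write $D_v=(\partial_v,\partial_{Jv})$ and $\Delta_v=\partial_v^2+\partial_{Jv}^2$. The first lemma is a local, directional form of an identity of Carlen [9].

**Lemma 1.** *On a ball in $\mathbb C^n$, let $F$ be holomorphic, let $\Phi$ be smooth and real, and let $\chi$ be smooth, real and compactly supported. Put $\rho=|F|^2e^{-\Phi}$. Then $f=\chi\sqrt\rho$ is Lipschitz, and*
$$\int|D_vf|^2=\int\Big(\tfrac14\chi^2\Delta_v\Phi+\tfrac12|D_v\chi|^2-\tfrac12\chi\Delta_v\chi\Big)\rho.$$

*Proof.* The function $|F|$ is locally Lipschitz, and we may assume $F\not\equiv0$. Off the null set $\{F=0\}$ we have $\Delta_v\log\rho=-\Delta_v\Phi$. Equivalently, $4|D_v\sqrt\rho|^2=\Delta_v\rho+\rho\Delta_v\Phi$. So, almost everywhere,
$$|D_vf|^2=\tfrac14\chi^2(\Delta_v\rho+\rho\Delta_v\Phi)+\tfrac12D_v(\chi^2)\cdot D_v\rho+|D_v\chi|^2\rho.$$
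Since $\rho$ is smooth everywhere, we can integrate by parts to remove its derivatives. This gives the formula. ∎

Define
$$\mathcal G=\{G=G^T>0:\ G+J^TGJ=1\},\qquad \nu(Q)=\inf_{G\in\mathcal G}\tfrac14\operatorname{tr}(QG^{-1}).$$
If $G\ge0$ and $G+J^TGJ=1$, then for $0<s\le1$,
$$G_s:=\frac{G+s}{1+2s}\in\mathcal G,\qquad G_s\ge s/3.\tag{2}$$

The next lemma is a Cramér–Rao inequality for a nearly quadratic cost. The use of Cramér–Rao as an uncertainty principle goes back to Stam [10].

**Lemma 2.** *Let $Q\ge0$ and $\delta\ge0$. Let $V\in C^2(\mathbb R^{2n})$ satisfy $V\ge0$ and $Q-\delta\le\frac12V''\le Q+\delta$ everywhere. Let $f$ be real, Lipschitz and compactly supported, with $\int f^2=1$ and $\int|D_vf|^2\le K$ for all unit vectors $v$. Then, for $0<s\le1$,*
$$K\int Vf^2\ge\frac{\nu(Q)}{1+2s}-\frac{3n\delta}{2s}.$$

*Proof.* Let $I=\int\nabla f\,(\nabla f)^T$. The hypothesis says that $I+J^TIJ\le K$. Therefore
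$$G=\frac12+\frac{I-J^TIJ}{2K}$$
satisfies $0\le I\le KG$ and $G+J^TGJ=1$. Put $A=\big(2K(G+s)\big)^{-1}$, so that $AIA\le A/2$.

By Taylor's formula, for all $x,y\in\mathbb R^{2n}$,
$$0\le V(x+y)\le V(x)+\nabla V(x)\cdot y+\langle(Q+\delta)y,y\rangle.$$
Take $y=A\nabla f(x)/f(x)$ and multiply by $f(x)^2$. Almost everywhere,
$$0\le Vf^2+\tfrac12\nabla V\cdot A\nabla(f^2)+\langle(Q+\delta)A\nabla f,A\nabla f\rangle.$$
Where $f=0$, this holds trivially. Now integrate, treating the middle term by parts:
$$\int Vf^2\ \ge\ \operatorname{tr}\big((Q-\delta)A\big)-\operatorname{tr}\big((Q+\delta)AIA\big)\ \ge\ \tfrac12\operatorname{tr}\big((Q-3\delta)A\big).$$
Thus $K\int Vf^2\ge\frac14\operatorname{tr}\big((Q-3\delta)(G+s)^{-1}\big)$. The claim follows from (2) and $\operatorname{tr}(G+s)^{-1}\le2n/s$. ∎

Gaussians show that the constant $\nu(Q)$ is sharp. For $G\in\mathcal G$, the quadratic form $2\langle Gx,x\rangle-|x|^2$ changes sign under $J$. It is therefore the real part of a holomorphic quadratic form $P_G$, and
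$$|e^{-NP_G/2}|^2e^{-N|z|^2}=e^{-2N\langle Gx,x\rangle}.\tag{3}$$
Once normalised, this is the centred Gaussian density with covariance $(4NG)^{-1}$.

**Lemma 3.** *We have $\mu(Q)=\nu(Q)$, and this is a continuous function of $Q\ge0$. For $0<s\le1$ there is $G\in\mathcal G$ with*
$$G\ge s/3,\qquad \tfrac14\operatorname{tr}(QG^{-1})\le(1+2s)(\mu(Q)+s).\tag{4}$$

*Proof.* Formula (3) with $N=1$ gives $\mu\le\nu$.

Conversely, let $F$ be entire, and suppose $\rho=|F|^2e^{-|z|^2}$ has integral $1$. Let $f$ be $\theta(x/R)\sqrt\rho$, normalised in $L^2$. By Lemma 1, we may apply Lemma 2 with $V=Q$, $\delta=0$ and $K=1+O(R^{-2})$. Letting $R\to\infty$ and then $s\to0$ gives $\int Q\rho\ge\nu(Q)$. So $\mu=\nu$.

To obtain (4), choose a matrix that attains $\nu(Q)$ to within $s$, and apply (2) to it. Testing $\nu(Q')$ with the resulting matrix gives
$$\mu(Q')\le(1+2s)(\mu(Q)+s)+\frac{3n}{2s}\|Q-Q'\|.$$
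The same holds with $Q$ and $Q'$ exchanged. Taking $s=\|Q-Q'\|^{1/2}$ proves continuity. ∎

## 4. A weighted Melin inequality

The following inequality holds for all holomorphic sections. It serves both parts of the theorem.

**Proposition 4.** *Let $\psi\in C^\infty(M,\mathbb R)$ be such that $m:=\mu_{\min}+\psi$ satisfies $m\le\mu$ on $Z$. There are $r_0,C>0$ with the following property. Suppose that $0<r\le r_0$ and*
$$Nh(x)\ge m(x)\quad\text{whenever }\operatorname{dist}(x,Z)\ge r/2.\tag{5}$$
*Then for all $u\in H_N$ and $t\ge0$, with $w=e^{t\psi}$,*
$$\int_M(Nh-m)\,w^2|u|^2\ge-C\Big(\sqrt r+\frac1{Nr^2}+\frac{t^2}N\Big)\|wu\|^2.\tag{6}$$

For fixed $r$, condition (5) holds for all large $N$, by compactness.

*Proof.* For a real smooth function $\chi$, write $\mathcal E(\chi)=\chi^2+|d\chi|^2+|\chi||\nabla^2\chi|$.

*Step 1: one ball.* Let $p\in Z$, and let $\chi$ be supported in $B(p,r)$. We claim that
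$$N\int h\chi^2|u|^2\ge\big(\mu(p)-C\sqrt r\big)\int\chi^2|u|^2-\frac CN\int\mathcal E(\chi)|u|^2.\tag{7}$$
We may assume $\int\chi^2|u|^2=1$. In normal coordinates at $p$, the support of $\chi$ lies in $\{|x|\le2r\}$. Write $u=F\mathbf e^{\otimes N}$. Then $|u|^2d\mathrm{vol}=\rho\,dx$, where
$$\rho=|F|^2e^{-\Phi},\qquad\Phi=N\varphi-\log\det(\varphi_{j\bar k}).$$
On the support of $\chi$ we have $\frac14\Delta_v\Phi\le N(1+Cr)+C$. By Lemma 1, $f=\chi\sqrt\rho$ satisfies
$$\int|D_vf|^2\le N(1+a),\qquad a=Cr+\frac CN\int\mathcal E(\chi)|u|^2.$$

Define a function on all of $\mathbb R^{2n}$ by
$$V=Q_p+\theta(x/r)(h-Q_p).$$
It equals $h$ on the support of $\chi$. It is nonnegative, being a pointwise convex combination of $h$ and $Q_p$. The $C^3$ function $h-Q_p$ has vanishing $2$-jet at $0$, so $\|\frac12V''-Q_p\|\le Cr$ everywhere. Apply Lemma 2 with $\delta=Cr$ and $s=\sqrt r$, and use $\nu=\mu$:
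$$N\int h\chi^2|u|^2\ge\frac{\mu(p)}{(1+a)(1+2\sqrt r)}-C\sqrt r\ge\mu(p)(1-a-2\sqrt r)-C\sqrt r.$$
Since $\mu$ is bounded on $Z$, this proves (7).

*Step 2: summation.* Choose a smooth partition $\sum_j\chi_j^2=1$ whose supports have diameter less than $r/2$, with $\sum_j\mathcal E(\chi_j)\le Cr^{-2}$. For example, take rescaled bump functions centred on a maximal $(r/20)$-separated set, and divide them by the square root of the sum of their squares. The product rule gives
$$\sum_j\mathcal E(\chi_jw)\le C(r^{-2}+t^2)w^2.$$

If the support of $\chi_j$ meets $\{\operatorname{dist}(\cdot,Z)<r/2\}$, it lies in a ball $B(p,r)$ with $p\in Z$. On that ball $m\le\mu(p)+Cr$, and we apply (7) to $\chi=\chi_jw$. For every other $j$, condition (5) gives $(Nh-m)\chi_j^2\ge0$. Summing over $j$ proves (6). ∎

## 5. Proof of (a)

**Lower bound.** Take $\psi=0$ and $t=0$ in Proposition 4. Whenever (5) holds,
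$$N\lambda_N\ge\mu_{\min}-C\Big(\sqrt r+\frac1{Nr^2}\Big).$$
Letting $N\to\infty$ and then $r\to0$ gives $\liminf N\lambda_N\ge\mu_{\min}$.

Under (Ł), take $r=BN^{-2\epsilon}$ with $B$ a large constant. Since $2\epsilon\le\alpha$, at distance at least $r/2$ from $Z$ we have
$$Nh\ge N\Big(\frac r{2C_0}\Big)^{1/\alpha}\ge\Big(\frac B{2C_0}\Big)^{1/\alpha}\ge\mu_{\min}.$$
So (5) holds. The error is $O(N^{-\epsilon}+N^{4\epsilon-1})$, which is $O(N^{-\epsilon})$ because $5\epsilon\le1$.

**Upper bound.** We show, without (Ł), that $\lambda_N\le\mu_{\min}N^{-1}+CN^{-6/5}$. The test section is a squeezed version of Tian's peak sections [11].

Work in normal coordinates at a point $p\in Z_{\min}$. Take $G$ from (4), with $Q=Q_p$ and $s=N^{-1/5}$. Let $d\mathbb P=c_N^2e^{-2N\langle Gx,x\rangle}dx$ be the Gaussian (3), normalised to mass one. Its covariance is at most $N^{-4/5}$, so
$$\int Q_p\,d\mathbb P\le\mu_{\min}N^{-1}+CN^{-6/5},\qquad\int|x|^k\,d\mathbb P\le C_kN^{-2k/5}\quad(k\ge1).$$
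In particular, $\mathbb P(|x|\ge N^{-1/3})=O(N^{-\infty})$. Set
$$\sigma=c_N\,\theta(N^{1/3}x)\,e^{-NP_G/2}\,\mathbf e^{\otimes N}.$$
On its support, $N\varphi=N|z|^2+O(N^{-1/3})$. Therefore
$$|\sigma|^2d\mathrm{vol}=\big(1+O(N^{-1/3})\big)\,\theta(N^{1/3}x)^2\,d\mathbb P.$$
Using $h\le Q_p+C|x|^3$, we obtain
$$\|\sigma\|^2=1+O(N^{-1/3}),\qquad\int h|\sigma|^2\le\mu_{\min}N^{-1}+CN^{-6/5}.$$
Only the cutoff contributes to $\bar\partial\sigma$, so the tail bound gives $\|\bar\partial\sigma\|=O(N^{-\infty})$. By (1) with $w=1$, we have $\|\sigma-\Pi_N\sigma\|=O(N^{-\infty})$. The Rayleigh quotient of $\Pi_N\sigma$ gives the upper bound. ∎

The exponent $6/5$ is familiar from the Melin–Hörmander inequality for pseudodifferential operators; see [12].

## 6. Proof of (b)

We use an Agmon-type weight, as [3, 4] do in the forbidden region, and an absorption argument in the manner of Berndtsson and Charpentier [13].

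Choose a smooth function $\psi_0:M\to[0,1]$ that equals $1$ on $U$ and vanishes near $Z_{\min}$. On the compact set $Z\cap\operatorname{supp}\psi_0$, the continuous function $\mu$ exceeds $\mu_{\min}$. So we can fix $\gamma>0$ such that $\psi=3\gamma\psi_0$ satisfies $\mu_{\min}+\psi\le\mu$ on $Z$.

Let $u$ be a unit eigenvector with eigenvalue $\lambda\le(\mu_{\min}+\gamma)/N$. Put $w=e^{t\psi}$ with $t=\eta\sqrt N$, where $\eta\in(0,1]$ will be small. The constants below do not depend on $\eta$, $r$, $N$ or $u$.

The eigenvalue equation says that $\xi=(h-\lambda)u$ is orthogonal to $H_N$. Hence, for every $C^1$ section $\sigma$ and every $g\in H_N$,
$$\langle w\xi,w\sigma\rangle=\langle w\xi,\,w^{-1}(w^2\sigma-g)\rangle.$$
Applying (1) to $w^2\sigma$ gives
$$|\langle w\xi,w\sigma\rangle|\le C\|w\xi\|\Big(\eta\|w\sigma\|+N^{-1/2}\|w\bar\partial\sigma\|\Big).\tag{8}$$
We use this inequality twice.

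First take $\sigma=\xi$, so that $\bar\partial\sigma=u\,\bar\partial h$. Taylor's formula along geodesics gives $0\le h-\tau|dh|+C\tau^2$ for all $\tau\ge0$, and hence $|dh|^2\le Ch$. For small $\eta$, the first term on the right of (8) can be absorbed in the left side. Thus
$$\|w\xi\|^2\le\frac CN\int hw^2|u|^2\le\frac CN\Big(\|w\xi\|\,\|wu\|+\lambda\|wu\|^2\Big).$$
Since $\lambda\le C/N$, it follows that $\|w\xi\|\le CN^{-1}\|wu\|$.

Next take $\sigma=u$, so that $\bar\partial\sigma=0$. Then (8) gives
$$\int(Nh-N\lambda)\,w^2|u|^2=N\langle w\xi,wu\rangle\le C\eta\|wu\|^2.$$
Subtract (6), which holds for any fixed $r\le r_0$ once $N$ is large:
$$\int\psi\,w^2|u|^2\le\Big(\gamma+C\eta+C\sqrt r+\frac C{Nr^2}\Big)\|wu\|^2.$$
Fix $\eta$ and $r$ so small that the factor in parentheses is at most $2\gamma$ for all large $N$. Then
$$\int(\psi-2\gamma)\,e^{2t\psi}|u|^2\le0.$$
The function $(\psi-2\gamma)e^{2t\psi}$ equals $\gamma e^{6\gamma t}$ on $U$, and it is at least $-2\gamma e^{4\gamma t}$ everywhere. Therefore
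$$\int_U|u|^2\le2e^{-2\gamma t}=2e^{-2\gamma\eta\sqrt N}.\qquad∎$$
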